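\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Radner equilibrium without a rank condition]{Radner equilibrium in potentially complete markets without a rank condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Radner equilibrium, Hart's example, endogenous completeness, backward stochastic differential equation, discontinuous generator, unique continuation}

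\begin{abstract}
We consider agents with exponential utilities in an economy driven by a $d$-dimensional diffusion. If at least $d$ non-redundant stocks are traded, a Radner equilibrium exists for all bounded measurable dividends and endowments. No analyticity, rank condition or genericity is needed, so Hart's non-existence phenomenon does not occur in this class. When the Arrow--Debreu allocation cannot be implemented, there is a continuum of incomplete equilibria arbitrarily close to it. They come from solutions of a quadratic BSDE system which spend positive time on the discontinuity of its generator.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf The existence problem.} When assets are long-lived, the risks that can be traded depend on the prices at which they are traded. Demand jumps when the matrix of returns loses rank, and Hart \cite{Hart} showed that the equilibrium of Radner \cite{Radner} may then fail to exist. In economies with finitely many states the failure is confined to a null set of data \cite{DS,MS}.

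In continuous time, with $d$ Brownian motions and $m$ stocks, the relevant matrix is the $m\times d$ volatility $\zeta$ of the prices. The standard route to existence is to prove that $\zeta$ has maximal rank. If $m\ge d$, the market is called \emph{potentially complete}. Anderson and Raimondo \cite{AR} showed that Arrow--Debreu prices complete such a market, provided that the data are analytic and the Jacobian of the dividends has rank $d$ at some point. Their theorem was extended in \cite{HMT,RH,Kramkov}, and related results for derivatives are in \cite{Schwarz}. Assumptions of this kind cannot simply be dropped: see the examples in \cite{KPred} and in the supplement to \cite{HMT}. Kramkov and Pulido \cite{KPul} proved that the pricing measures which give a complete market form an empty or a dense set.

For $m=1$ and exponential utilities, Escauriaza, Schwarz and Xing \cite{ESX} proved existence in every dimension $d$, again by showing that $\zeta\ne0$ almost everywhere. They pose the case of several stocks as an open problem, and identify the invertibility of $\zeta\zeta^\top$ as the obstacle.

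None of these results says whether an equilibrium exists when the Arrow--Debreu prices are degenerate. This is Hart's situation. If all risks are shared, prices are the Arrow--Debreu prices, and these do not span the risks. If some risks are not shared, the precautionary motive changes prices, and the new prices may span them.

\medskip
\noindent{\bf Backward stochastic differential equations.} Equilibria among exponential agents are described by systems of quadratic backward stochastic differential equations (BSDEs); see \cite{XZ,KXZ,WZ}. With endogenous volatility, the generator contains the projection onto the row space of $\zeta$, which is discontinuous where the rank drops. In \cite{ESX}, unique continuation shows that the solution avoids the discontinuity; the method is developed further in \cite{BS}. In the games of \cite{HM}, the generator can be modified on the discontinuity. Neither option is available here. With two stocks, every solution may have to spend positive time on the discontinuity (Example \ref{exa:two}), and the economy fixes the value of the generator there. Even a scalar BSDE with this feature can be unsolvable (Example \ref{exa:scalar}).

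\medskip
\noindent{\bf Main results.} Theorem \ref{thm:main} states that a potentially complete market with exponential agents \emph{always} has a Radner equilibrium. The state is a uniformly elliptic diffusion with Lipschitz coefficients, and dividends and endowments are arbitrary bounded Borel functions of its terminal value. There are two cases. Either the Arrow--Debreu equilibrium can be implemented, or every equilibrium is incomplete and inefficient. In the second case the initial prices of equilibria fill a set with nonempty interior, and the welfare loss can be made arbitrarily small.

The theorem has three consequences.
\begin{itemize}
\item The nondegeneracy theorem of \cite{ESX} is false for two stocks, although existence survives (Example \ref{exa:two}).
\item For $d\le2$, the model of \cite{ESX} has an equilibrium for every number of stocks (Corollary \ref{cor:two}).
\item Options on a single stock can support almost perfect insurance of risks that are independent of its dividend (Example \ref{exa:options}).
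\end{itemize}
The range $1<m<d$ is not covered. Also, unlike \cite{AR,HMT,Kramkov}, we treat only exponential utility of terminal consumption.

The equilibria alternate infinitely often between complete and incomplete periods. An incomplete period of length $\eps$ lowers the agents' certainty equivalents by order $\eps$. By letting its occurrence depend on the state, we change the pricing measure, and so can move earlier prices by order $\eps$ in any direction. This freedom is used to make the earlier market complete. During the incomplete period the volatility must be degenerate, and we freeze it at its Arrow--Debreu value. The key estimate is that the resulting pricing error is only of order $\eps^{4/3}$. It can therefore be corrected by a later and much shorter period, of length $\eps^{7/6}$, whose own error is corrected in turn.

Randomization between continuations is the idea behind sunspot equilibria \cite{CS}, and it is known that options can create such equilibria \cite{BF}. Here the randomization is read off the Brownian path, so the filtration is not enlarged. Fast switching across a discontinuity is familiar from chattering controls. The perturbation that produces full rank is in the spirit of \cite{KPul}, and the unique continuation results are those of \cite{ESX}.

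\medskip
\noindent{\bf Structure of the paper.} The model is set up in \S\ref{sec:model}. The main theorem is stated in \S\ref{sec:main} and illustrated in \S\ref{sec:examples}. The corresponding result for the BSDE system is in \S\ref{sec:bsde}. The incomplete periods are constructed in \S\ref{sec:candidate}. Two nondegeneracy lemmas, which do not depend on that construction, are proved in \S\ref{sec:nondeg}. The proofs are completed in \S\ref{sec:proofs}, and \S\ref{sec:future} lists open questions.

\medskip
\noindent{\bf Notation and conventions.} $B_r(x)$ is an open ball and $B_r=B_r(0)$. We write $\E_t$ for conditional expectation given $\F_t$, $\E_{t,x}$ for expectation when the state starts from $x$ at time $t$, and $\|\cdot\|$ for the supremum norm. The \emph{volatility} of an It\^o process is its integrand with respect to $W$. For processes, ``a.e.'' refers to $dt\times d\PP$. The letter $C$ denotes constants that depend only on the data of the economy.

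\section{The model}\label{sec:model}

Let $(\F_t)_{t\in[0,1]}$ be the augmented filtration of a $d$-dimensional Brownian motion $W$. A bond has constant price, and $m$ stocks pay the dividends $\xi=(\xi^1,\dots,\xi^m)^\top$ at time $1$. Agent $i\in\{1,\dots,I\}$ has exponential utility with risk tolerance $\delta^i>0$ and receives an endowment $E^i$ at time $1$. Put $\alpha^i=\delta^i/\sum_j\delta^j$. For any family $(x^i)$ indexed by the agents we write
\[
\bar x=\textstyle\sum_i\alpha^ix^i .
\]
After the change of units in \cite[\S2]{ESX}, agent $i$ chooses a row vector $\theta^i$ of positions to maximize
\[
\E\Big[-\exp\Big(-\int_0^1\theta^i\,dS-E^i\Big)\Big],
\]
and markets clear when $\bar\theta$ equals the supply $n$. Replacing $\theta^i$ by $\theta^i-n$ and $E^i$ by $E^i+n\xi$ changes wealth only by a constant. We therefore take $n=0$, with the supply included in the endowments.

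\begin{defn}\label{def:eq}
A \emph{Radner equilibrium} consists of an $\R^m$-valued semimartingale $S$ with $S_1=\xi$ and $S$-integrable predictable processes $\theta^i$ such that:
\begin{enumerate}
\item[(i)] for each $i$ there is a probability measure $\Q^i$ with density proportional to $\exp(-\int_0^1\theta^idS-E^i)$, and $S$ and $\int\theta^idS$ are $\Q^i$-martingales;
\item[(ii)] $\bar\theta=0$.
\end{enumerate}
The equilibrium is \emph{Pareto efficient} if the measures $\Q^i$ coincide.
\end{defn}

This is \cite[Definition 2.1]{ESX} for several stocks. By concavity, $\theta^i$ is optimal among all strategies whose gains are $\Q^i$-supermartingales. Prices are true martingales, so bubbles are excluded.

\section{Radner equilibria and the BSDE system}\label{sec:main}

For $\zeta\in\R^{m\times d}$, let $\Pi(\zeta)$ be the orthogonal projection onto its row space. For row vectors $\gamma^1,\dots,\gamma^I\in\R^d$ and an orthogonal projection $\Pi$, put
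\[
a=\bar\gamma,\qquad b^i=\gamma^i-a,\qquad F^i(\gamma,\Pi)=\tfrac12|b^i\Pi|^2-\tfrac12|\gamma^i|^2 .
\]
The equilibrium system is
\begin{equation}\label{sys}
\begin{aligned}
dS&=\zeta a^\top dt+\zeta\,dW, & S_1&=\xi,\\
dR^i&=-F^i(\gamma,\Pi(\zeta))\,dt+\gamma^i\,dW, & R^i_1&=E^i .
\end{aligned}
\end{equation}
For $m=1$ it is the system of \cite[Theorem 3.1]{ESX}, written for zero net supply. We call a solution \emph{bounded} if $S$ and $R$ are bounded and their martingale parts are in BMO.

\begin{prop}\label{prop:ver}
Let $(S,R)$ be a bounded solution of \eqref{sys}, and put $\theta^i=-b^i\zeta^+$, where $\zeta^+$ is the Moore--Penrose inverse. Then $(\theta,S)$ is a Radner equilibrium, and $R^i_t=-\log\E_t[\exp(-\int_t^1\theta^idS-E^i)]$ is the certainty equivalent of agent $i$.
\end{prop}

The data are functions of a state process:
\[
dX=\mu(t,X)\,dt+\sigma(t,X)\,dW,\qquad \xi=g^0(X_1),\qquad E^i=g^i(X_1),
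\]
with $X_0\in\R^d$ given. Its generator is denoted by $\mathcal L$.

\begin{ass}\label{ass}
\leavevmode
\begin{enumerate}
\item[(i)] The functions $\mu$ and $\sigma$ are bounded. The matrix $\sigma$ is $d\times d$ and Lipschitz in $(t,x)$, and $\sigma\sigma^\top$ is uniformly elliptic. The drift $\mu$ is Lipschitz in $x$ and H\"older in $t$, uniformly.
\item[(ii)] The functions $g^0,\dots,g^I$ are bounded and Borel.
\item[(iii)] $m\ge d$, and the random variables $1,\xi^1,\dots,\xi^m$ are linearly independent.
\end{enumerate}
\end{ass}

The Arrow--Debreu prices and certainty equivalents are the functions
\begin{equation}\label{AD}
\begin{gathered}
u_*(t,x)=\E_{t,x}[e^{-\bar E}],\qquad S_*=\E_{t,x}[e^{-\bar E}\xi]/u_*,\\
R_*^i=-\log u_*+\E_{t,x}[e^{-\bar E}(E^i-\bar E)]/u_* .
\end{gathered}
\end{equation}
For $t<1$ put $\zeta_*=\nabla S_*\sigma$, $\gamma_*^i=\nabla R_*^i\sigma$, $b_*^i=\gamma_*^i-\bar\gamma_*$ and $\Pi_*=\Pi(\zeta_*)$. Then
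\[
V_*^i=\tfrac12|b_*^i(\Id-\Pi_*)|^2
\]
measures the part of the efficient trade of agent $i$ that these prices fail to span. Let $T$ be the smallest time in $[0,1]$ such that $\bar V_*=0$ a.e.\ on $(T,1)\times\R^d$.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass}, a Radner equilibrium exists. More precisely:
\begin{enumerate}
\item[(a)] If $T=0$, then $S_*(t,X_t)$ is the price in a Pareto efficient equilibrium.
\item[(b)] If $T>0$, no equilibrium is Pareto efficient, and none has $\rank\zeta=d$ a.e. However, for every $\delta>0$ there is a nonempty open subset of $\R^m$, each point of which is the initial price of an equilibrium with
\begin{equation}\label{close}
\sup_{t}\big(|S_t-S_*(t,X_t)|+|R_t-R_*(t,X_t)|\big)\le\delta\quad\text{a.s.}
\end{equation}
In these equilibria $\rank\zeta=d$ a.e.\ on $[0,T]$, outside a deterministic set of times of measure at most $\delta$.
\end{enumerate}
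\end{thm}

\begin{rem}\label{rem:red}
For existence it suffices that the dividends span a space of dimension at least $d$ modulo constants. Apply the theorem to a basis of stocks, price the others linearly, and let nobody trade them.
\end{rem}

\begin{cor}\label{cor:two}
Let $d\le2$. Suppose that $\mu$, $\sigma$ and all components of $g^0,\dots,g^I$ satisfy the regularity and ellipticity conditions of \cite[Assumption 3.3]{ESX}. Then a Radner equilibrium exists for every number $m$ of stocks.
\end{cor}

\section{Examples}\label{sec:examples}

In the first example the Jacobian of the dividends has rank at most one everywhere.

\begin{exa}\label{exa:options}
Let $X=W$ and $m=d\ge2$. The first asset pays $\xi^1=g(W^1_1)$, with $g$ bounded, continuous and strictly increasing. The others are calls $(\xi^1-K_j)^+$ with distinct strikes in the range of $g$. Suppose that $\bar E$ is a function of $W_1^1$, but some $E^i$ is not.

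Then $S_*$ depends only on $(t,x^1)$, while $R^i_*$ depends also on the other coordinates. Hence $T>0$. By Theorem \ref{thm:main}, equilibria exist, and their certainty equivalents come arbitrarily close to the first best. Agents insure the risks $W^2,\dots,W^d$ almost completely, by trading assets whose payoffs are independent of these risks. In Ross's static theory \cite{Ross}, by contrast, options only span the states distinguished by the underlying payoff.
\end{exa}

The second example has smooth data and dividends of full rank. As in \cite[Example 2.5]{KPred}, the volatility of the state is not analytic in time.

\begin{exa}\label{exa:two}
Let $m=d=2$. Choose a smooth function $\chi$ with $\chi=0$ on $[0,\frac12]$, $\chi(1)\neq0$ and $|\chi|+|\chi'|\le\frac1{10}$. Put $\mu=0$ and $\sigma=\operatorname{diag}(\sqrt A,1)$, where
\[
A=1+\frac{(2\chi'(t)-\chi(t))\sin x^2}{1+\chi(t)\sin x^2}.
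\]
The function
\[
f(t,x)=e^{t/2}(1+\chi(t)\sin x^2)\,(\cos x^1,\sin x^1)^\top
\]
solves $\partial_tf+\mathcal Lf=0$, and the Jacobian of $g^0=f(1,\cdot)$ is invertible almost everywhere. Take two agents with $\alpha^1=\alpha^2$ and $E^1=-E^2=\sin X^2_1$. Then $S_*=f$, and for $t\le\frac12$ we have $\bar V_*=\frac12e^{t-1}\cos^2x^2$. So equilibria exist, but in every one of them $\zeta\zeta^\top$ is singular on a set of positive measure.
\end{exa}

The last example shows that existence does not follow from a general principle for discontinuous generators.

\begin{exa}\label{exa:scalar}
For $d=1$, the equation
\[
Y_t=\int_t^1 1_{\{|W_s|<1,\ Z_s=0\}}\,ds-\int_t^1Z_s\,dW_s
\]
has no solution with bounded $Y$. To see this, let $M_t=\delta e^{W_t-t/2}$ and $K=2e^3/\delta^2$. By It\^o's formula, $e^{K(Y-M)}$ is a bounded submartingale, so $Y_0\le\delta$. As $\delta>0$ is arbitrary, the integrand in $ds$ vanishes a.e. Then $Y=0$ and $Z=0$, so that integrand equals $1_{\{|W_s|<1\}}$, a contradiction.
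\end{exa}

\section{Solutions on the discontinuity of the generator}\label{sec:bsde}

Assumption \ref{ass} is in force from now on. The main step is the following result.

\begin{thm}\label{thm:bsde}
Suppose that $T>0$, and let $\delta>0$. There is a nonempty open set $O\subset\R^m$ such that each point of $O$ is the initial value $S_0$ of a bounded solution of \eqref{sys} satisfying \eqref{close}. This solution has $\rank\zeta=d$ a.e.\ on $[0,T]$, outside a deterministic set of times of measure at most $\delta$.
\end{thm}

We work in coordinates that linearize the complete market. Let $\mathbb Y$ be the space of $y=(u,v,\beta)\in\R\times\R^m\times\R^I$ with $\bar\beta=0$, and write $\hat y=(u,v)$. The map
\[
\Phi(S,R)=\big(u,\ uS,\ u(R^i-\bar R)_i\big),\qquad u=e^{-\bar R},
\]
is a diffeomorphism from $\R^m\times\R^I$ onto $\{y\in\mathbb Y:u>0\}$.

\begin{lem}\label{lem:coord}
Let $(S,R)$ be an It\^o process with volatility $(\zeta,\gamma)$, let $\Pi$ be a predictable orthogonal projection, and put $V^i=\frac12|b^i(\Id-\Pi)|^2$. Then $(S,R)$ has the dynamics \eqref{sys}, with $\Pi$ in place of $\Pi(\zeta)$, if and only if $y=\Phi(S,R)$ has drift $-G$, where
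\[
G=\bar Vy+u\,\big(0,0,(\bar V-V^i)_i\big).
\]
\end{lem}

\begin{proof}
We have $-F^i(\gamma,\Pi)=\frac12|a|^2+a\cdot b^i+V^i$ and $\bar b=0$. So the stated dynamics give
\[
du=-u\bar V\,dt-ua\,dW,\qquad d(R^i-\bar R)=(a\cdot b^i+V^i-\bar V)\,dt+b^i\,dW,
\]
and the product rule gives the drift of $y$. The converse holds because $\Phi$ is a diffeomorphism.
\end{proof}

In particular, a martingale $y$ with $u>0$ gives the dynamics \eqref{sys} wherever $\rank\zeta=d$. Put $y_*=\Phi(S_*,R_*)$. By \eqref{AD}, $y_*(t,x)=\E_{t,x}[\Phi(\xi,E)]$, so $y_*$ takes values in a compact subset of $\{u>0\}$. By Lemma \ref{lem:coord}, $(S_*,R_*)(t,X_t)$ has the dynamics \eqref{sys} with $\Pi=\Id$. On $[T,1]$ it solves \eqref{sys} itself.

We use three classical facts about $\mathcal L$.
\begin{enumerate}
\item[(L1)] $X$ has a transition density $p(t,x;s,z)$ with two-sided Gaussian bounds \cite{Aronson}. In particular,
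\[
p(t,x;s,z)\ge C^{-1}(s-t)^{-d/2}e^{-C|x-z|^2/(s-t)} .
\]
\item[(L2)] For bounded Borel $\varphi$, the function $f(t,x)=\E_{t,x}\varphi(X_s)$ is a classical solution of $\partial_tf+\mathcal Lf=0$ for $t<s$. It satisfies $|\partial_tf|+|\nabla f|+|\nabla^2f|\le C\|\varphi\|/(s-t)$ \cite[\S IV.13]{LSU}.
\item[(L3)] Let $D=[s,s+\eps)\times B_\rho(x_0)$ with $\eps\le\rho^2\le1$, and let $\tau$ be the exit time of $(t,X_t)$ from $D$. For bounded Borel $\varphi$, put $\mathcal G\varphi(t,x)=\E_{t,x}\int_t^\tau\varphi(r,X_r)\,dr$. Then $\mathcal G\varphi\in W^{1,2}_p(D)$ for all finite $p$, $(\partial_t+\mathcal L)\mathcal G\varphi=-\varphi$, and $|\nabla\mathcal G\varphi|\le C\rho\|\varphi\|$.
\end{enumerate}
Fact (L3) follows by rescaling $D$ to a unit cylinder and applying \cite[Theorem IV.9.1 and Lemma II.3.3]{LSU}. It\^o's formula is valid for such functions \cite[\S2.10]{Krylov}.

\section{A family of candidate solutions}\label{sec:candidate}

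Throughout this section $T>0$. We choose dates $s_k\uparrow T$ at which incomplete periods may start. For each $k$ we then construct an $(m+1)$-dimensional affine family of values of $y$. In \S\ref{sec:proofs} we show that every member of the $k$-th family can be steered into the next one.

\subsection{The dates}
We have no control on how $\bar V_*$ degenerates as $t\uparrow T$. The dates therefore approach $T$ slowly enough that all constants grow at a prescribed rate in $k$.

\begin{lem}\label{lem:dates}
There are $k_1$ and positive times $s_k\uparrow T$, $k\ge k_1$, such that $s_{k+1}-s_k\ge k^{-3}$, $s_k\le1-2/k$, and
\begin{equation}\label{gram}
\int_{s_k}^{s_k+\eps}\!\!\int_{B_k}\bar V_*\,\hat y_*\hat y_*^\top\,dx\,dt\ \ge\ \frac\eps k\,\Id\qquad\text{for }0<\eps\le1/k .
\end{equation}
\end{lem}

\begin{proof}
The matrix $M_n(t)=\int_{B_n}\bar V_*\hat y_*\hat y_*^\top dx$ is locally bounded on $[0,1)$ and increasing in $n$. For $\nu\ne0$, Assumption \ref{ass}(iii) and Lemma \ref{lem:nodal} below show that $\nu\cdot\hat y_*(t,\cdot)$ vanishes only on a null set. Hence $M_n(t)$ is positive definite unless $\bar V_*(t,\cdot)=0$ a.e.\ on $B_n$.

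Choose $0<t_1<t_2<\dots\uparrow T$ so that $\bar V_*$ does not vanish a.e.\ on any slab $(t_j,t_{j+1})\times\R^d$. Let $\Gamma_{j,n}$ be the set of $s\in[t_j,t_{j+1}-2/n]$ such that $\int_s^{s+\eps}M_n\,dt\ge(\eps/n)\Id$ for all $\eps\le1/n$. These sets are closed and increase with $n$. By Lebesgue's differentiation theorem, their union over $n$ has positive measure. So there are integers $2\le n_1<n_2<\cdots$ with $|\Gamma_{j,n_j}|\ge1/n_j$.

For $n_j\le k<n_{j+1}$ choose $s_k\in\Gamma_{j,n_j}$ as follows. Start with the smallest point of this set, and let $s_{k+1}$ be its smallest point not less than $s_k+k^{-3}$. The set is never exhausted, because $\sum_{k\ge n}k^{-3}<1/n$. Since $\Gamma_{j,n_j}\subset\Gamma_{j,k}$ for $k\ge n_j$, all claims follow with $k_1=n_1$.
\end{proof}

Put
\[
\eps_k=\exp\big(-(7/6)^k\big),\qquad\rho_k=\eps_k^{1/3},\qquad r_k=\tfrac12(s_{k-1}+s_k).
\]
Thus $\eps_{k+1}=\eps_k^{7/6}$. From now on, $A\lesssim B$ and $A=O(B)$ mean
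\[
|A|\le e^{Ck^5}B,
\]
with $C$ depending only on the data of the economy. The factor $e^{Ck^5}$ is absorbed by any positive power of $\eps_k$ when $k$ is large. We consider only $k\ge k_0$, where $k_0>k_1$ is large enough for the finitely many absorptions below; the constants $C$ do not depend on $k_0$. In particular, we assume that $X_0\in B_{k_0}$ and $s_k+\eps_k\le\min(r_{k+1},1-1/k)$.

By (L2), the derivatives $\partial_t,\nabla,\nabla^2$ of $y_*$, $S_*$ and $R_*$ are $O(1)$ on $[0,s_k+\eps_k]\times\R^d$. Hence so are $\zeta_*$, $\gamma_*$ and $V_*^i$.

\subsection{The affine families}
To first order, an incomplete period starting at $(s_k,x)$ costs agent $i$ the amount
\[
\ell_k^i(x)=\E_{s_k,x}\int_{s_k}^{s_k+\eps_k}V_*^i(t,X_t)\,dt .
\]
The corresponding change in $y$ is
\[
H_k^0(x)=1_{B_{k+1}}(x)\,D\Phi\big((S_*,R_*)(s_k,x)\big)\,\big(0,-\ell_k(x)\big).
\]
We have $H_k^0=O(\eps_k)$ and $\hat H_k^0=1_{B_{k+1}}\bar\ell_k\,\hat y_*(s_k,\cdot)$. The exact change will be found as a fixed point.

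Let $\mathcal H$ be the set of sequences $H=(H_k)_{k\ge k_0}$ of Borel maps $H_k:\R^d\to\mathbb Y$ which vanish outside $B_{k+1}$ and satisfy
\[
\|H_k-H_k^0\|\le\eps_k^{13/12}.
\]
Put $\phi_k=\hat y_*(s_k,\cdot)/(2\|\hat y_*\|)$, so that $|\phi_k|\le\frac12$. For $H\in\mathcal H$ and $t<s_k$ define
\begin{equation}\label{family}
\begin{aligned}
c_k(t,x)&=y_*(t,x)+\tfrac12\textstyle\sum_{j\ge k}\E_{t,x}H_j(X_{s_j}),\\
\Lambda_k(t,x)&=\E_{t,x}\big[H_k(X_{s_k})\,\phi_k(X_{s_k})^\top\big].
\end{aligned}
\end{equation}
The $k$-th family is $\{c_k+\Lambda_kw:w\in\R^{1+m},\ |w|\le1\}$. The parameter $w$ corresponds to starting the $k$-th incomplete period with probability $\frac12+\phi_k(X_{s_k})\cdot w$. We write $\hat\Lambda_k$ for the first $1+m$ rows of $\Lambda_k$ and $\Lambda_k^\beta$ for the remaining rows.

\begin{lem}\label{lem:family}
Let $H\in\mathcal H$. Then $c_k-y_*$ and $\Lambda_k$ are $O(\eps_k)$. On $[0,r_k]\times\R^d$, their derivatives $\partial_t,\nabla,\nabla^2$ are $O(\eps_k)$ as well. On $[0,r_k]\times\overline B_{k+1}$ the matrix $\hat\Lambda_k$ is invertible, and $\hat\Lambda_k^{-1}=O(1/\eps_k)$.
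\end{lem}

\begin{proof}
The upper bounds follow from (L2), since $\sum_{j\ge k}\|H_j\|\lesssim\eps_k$ and $s_k-r_k\ge k^{-3}/2$. For a unit vector $\nu$, the integral $\int_{B_{k+1}}\bar\ell_k(x)(\nu\cdot\hat y_*(s_k,x))^2dx$ equals
\[
\int_{s_k}^{s_k+\eps_k}\!\!\int\bar V_*(t,z)\int_{B_{k+1}}p(s_k,x;t,z)\,(\nu\cdot\hat y_*(s_k,x))^2\,dx\,dz\,dt .
\]
Restrict to $z\in B_k$ and $|x-z|^2\le t-s_k$. There $p\ge C^{-1}(t-s_k)^{-d/2}$, and
\[
(\nu\cdot\hat y_*(s_k,x))^2\ge\tfrac12(\nu\cdot\hat y_*(t,z))^2-O(\eps_k).
\]
By \eqref{gram}, the integral is at least $\eps_k/(Ck)-O(\eps_k^2)$.

For $t\le r_k$ and $x,z\in\overline B_{k+1}$, (L1) gives $p(t,x;s_k,z)\ge e^{-Ck^5}$. So the symmetric matrix $\E_{t,x}[(\hat H_k^0\phi_k^\top)(X_{s_k})]$ has all eigenvalues at least $e^{-Ck^5}\eps_k$. It differs from $\hat\Lambda_k(t,x)$ by at most $\eps_k^{13/12}$, which proves the last claim.
\end{proof}

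\subsection{One incomplete period}
The next proposition is the core of the construction. The price is run forward with frozen volatility, while the certainty equivalents are solved backward.

\begin{prop}\label{prop:period}
Let $H\in\mathcal H$, $k\ge k_0$ and $x_0\in B_{k+1}$. Start $X$ from $(s_k,x_0)$, and let $\tau$ be the exit time of $(t,X_t)$ from $D=[s_k,s_k+\eps_k)\times B_{\rho_k}(x_0)$. There is a process $(S,R)$ on $[s_k,\tau]$, measurable in $x_0$, which has the dynamics \eqref{sys} with $\zeta=\zeta_*(t,X_t)$ and $\gamma=O(1)$. The process $y=\Phi(S,R)$ has the following properties.
\begin{enumerate}
\item[(i)] $y_t-y_*(t,X_t)=O(\eps_k)$.
\item[(ii)] $y_\tau=c_{k+1}(\tau,X_\tau)+\Lambda_{k+1}(\tau,X_\tau)w$ for an $\F_\tau$-measurable $w$ with $|w|\le1$.
\item[(iii)] The vector $(\mathcal TH)_k(x_0):=y_{s_k}-c_{k+1}(s_k,x_0)$ is deterministic and lies within $\eps_k^{13/12}$ of $H_k^0(x_0)$.
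\item[(iv)] If also $H'\in\mathcal H$, then $|(\mathcal TH)_k(x_0)-(\mathcal TH')_k(x_0)|\lesssim\sum_{j>k}\|H_j-H'_j\|$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $s,\eps,\rho$ for $s_k,\eps_k,\rho_k$, and $c,\Lambda$ for $c_{k+1},\Lambda_{k+1}$. Lemma \ref{lem:family} applies to $c$ and $\Lambda$ on $\overline D$. Let $u_c$ be the first component of $c$, and put $(S_c,R_c)=\Phi^{-1}(c)$.

\emph{Step 1: the terminal condition.} Let $J\Delta=(0,\Delta)\in\R^{1+m}$ for $\Delta\in\R^m$, and put $N=\Lambda^\beta\hat\Lambda^{-1}J$. The matrix $N$ and its derivatives $\partial_t,\nabla,\nabla^2$ are $O(1)$ on $\overline D$. Since $\overline{N\Delta}=0$,
\begin{equation}\label{sheet}
\Phi(S_c+\Delta,R_c+N\Delta)=c+\Lambda w\qquad\text{with }w=u_c\hat\Lambda^{-1}J\Delta .
\end{equation}
For $q\in\R^m$ define
\begin{align*}
\Delta(t,x,q)&=q+(S_*-S_c)(t,x)-(S_*-S_c)(s,x_0),\\
\psi(t,x,q)&=(R_c-R_*)(t,x)+N(t,x)\Delta(t,x,q).
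\end{align*}
The function $\psi$ is Lipschitz in $q$ with constant $O(1)$. On $\overline D$, for $|q|\le\rho$,
\begin{equation}\label{psi}
\begin{gathered}
|\Delta|\lesssim|q|+\rho\,\eps^{7/6},\qquad|\psi|+|\nabla_x\psi|\lesssim|q|+\eps^{7/6},\\
|(\partial_t+\mathcal L)\psi|\lesssim1 .
\end{gathered}
\end{equation}

\emph{Step 2: a forward-backward system.} For $z\in\R^{I\times d}$, let $z'$ be its projection onto the unit ball, and put
\[
\kappa(t,x,z)=\zeta_*\,(\overline{z'})^\top,\qquad h^i(t,x,z)=F^i(\gamma_*+z',\Pi_*)-F^i(\gamma_*,\Id).
\]
These Borel functions are $O(1)$ and are Lipschitz in $z$ with constant $O(1)$. Moreover $h^i(t,x,0)=-V_*^i(t,x)$. Starting from any $(t,x,q)\in\overline D\times\R^m$, consider
\begin{equation}\label{fb}
\begin{gathered}
dq_r=\kappa(r,X_r,Z_r)\,dr,\qquad dY_r=-h(r,X_r,Z_r)\,dr+Z_r\,dW_r,\\
Y_\tau=\psi(\tau,X_\tau,q_\tau).
\end{gathered}
\end{equation}
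We use the usual short-time contraction \cite{Antonelli}. Given $Z\in L^2(dr\times d\PP)$, solve for $q$ and put
\[
\Xi(Z)=\psi(\tau,X_\tau,q_\tau)+\int_t^\tau h(r,X_r,Z_r)\,dr .
\]
By the Cauchy--Schwarz inequality, $\Xi$ is Lipschitz into $L^2(\PP)$ with constant $O(\sqrt\eps)\le\frac12$. So the map from $Z$ to the integrand in the martingale representation of $\Xi(Z)$ is a contraction, and \eqref{fb} has a unique solution. Its initial value is $\mathsf Y(t,x,q)=\E\,\Xi(Z)$.

The same estimate gives stability. If a change of $q$ or of $\psi$ alters $\Xi(Z)$, evaluated at the solution $Z$, by at most $\delta'$ in $L^2$, then it alters $\mathsf Y$ by at most $2\delta'$. In particular, $\mathsf Y$ is Lipschitz in $q$ with constant $O(1)$. By Picard iteration, $\mathsf Y$ is Borel in all variables, including $x_0$. By uniqueness and the Markov property,
\[
Y_{r\wedge\tau}=\mathsf Y(r\wedge\tau,X_{r\wedge\tau},q_{r\wedge\tau}).
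\]

\emph{Step 3: a pointwise bound on $Z$.} We need a bound on $q_\tau$ that holds on every path, so an $L^2$ bound on $Z$ is not enough. Fix $q$ with $|q|\le\rho$, and put $\Theta(t,x)=\mathsf Y(t,x,q)-\psi(t,x,q)$. This function vanishes on the lateral and terminal boundary of $D$.

Let $(P_\iota)$ be the semigroup of $(t,X_t)$ killed at $\tau$, so that $\mathcal G=\int_0^\infty P_\iota\,d\iota$. In time $\iota$ the forward variable moves by $O(\iota)$, and $h=O(1)$. Since $\mathsf Y$ is Lipschitz in $q$,
\[
\mathsf Y(t,x,q)=\E_{t,x}\mathsf Y(\tau',X_{\tau'},q)+O(\iota),\qquad\tau'=(t+\iota)\wedge\tau .
\]
By \eqref{psi} and It\^o's formula, the same holds for $\psi$. Hence $\varphi_\iota=(\Theta-P_\iota\Theta)/\iota$ is $O(1)$, uniformly in $\iota$, and
\[
\mathcal G\varphi_\iota=\frac1\iota\int_0^\iota P_r\Theta\,dr\longrightarrow\Theta\quad\text{uniformly as }\iota\downarrow0 .
\]
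By (L3) and It\^o's formula, $f=\mathcal G\varphi_\iota$ satisfies, for $t<t'$,
\begin{equation}\label{incr}
\E_{t,x}|f(t'\wedge\tau,X_{t'\wedge\tau})-f(t,x)|^2\lesssim\rho^2(t'-t)+(t'-t)^2 .
\end{equation}
The estimate passes to the limit $f=\Theta$. It holds for $f=\psi(\cdot,\cdot,q)$ by \eqref{psi}, and therefore for $f=\mathsf Y(\cdot,\cdot,q)$.

Now take the solution of \eqref{fb} that starts from $(s,x_0,0)$. It has $q_t=O(\eps)$, so $|q_t|\le\rho$. On $\{t<\tau\}$,
\[
Y_{t'\wedge\tau}-Y_t=\mathsf Y(t'\wedge\tau,X_{t'\wedge\tau},q_t)-\mathsf Y(t,X_t,q_t)+O(t'-t).
\]
The drift of $Y$ is $O(1)$. So \eqref{incr} and the It\^o isometry give
\[
\E_t\int_{t\wedge\tau}^{t'\wedge\tau}|Z|^2\,dr\lesssim\rho^2(t'-t)+(t'-t)^2 .
\]
Summing over finer and finer partitions of $[t,t']$ removes the last term. A monotone class argument then yields
\begin{equation}\label{Zbound}
|Z|\lesssim\rho\quad\text{a.e.},\qquad\text{and hence}\qquad|q_t|\lesssim\eps\rho=\eps^{4/3}.
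\end{equation}

\emph{Step 4: conclusion.} By \eqref{Zbound}, the truncation in $\kappa$ and $h$ is inactive. Define
\[
S_t=S_*(t,X_t)+(S_c-S_*)(s,x_0)+q_t,\qquad R_t=R_*(t,X_t)+Y_t .
\]
Then $\zeta=\zeta_*$ and $\gamma=\gamma_*+Z$. In particular $\Pi(\zeta)=\Pi_*$, and \eqref{fb} shows that $(S,R)$ has the dynamics \eqref{sys}. We have $Y_\tau=O(\eps^{7/6})$ and $h=O(1)$, so $Y=O(\eps)$. This gives (i).

At time $\tau$ we have $(S,R)=(S_c+\Delta,R_c+N\Delta)$, with $\Delta=O(\eps^{4/3})$ by \eqref{psi} and \eqref{Zbound}. So the vector $w$ in \eqref{sheet} is $O(\eps^{4/3}/\eps^{7/6})=O(\eps^{1/6})$. This gives (ii).

Next, $h^i(t,X_t,Z_t)=-V_*^i(t,X_t)+O(\rho)$, and $\PP(\tau<s+\eps)\le C\eps/\rho^2=C\rho$ by Doob's inequality. Hence
\[
Y_s=-\ell_k(x_0)+O(\eps^{7/6}).
\]
At $(s,x_0)$ we have $y_s-c=\Phi(S_c,R_*+Y_s)-\Phi(S_c,R_c)$, where $(S_c,R_c)=(S_*,R_*)+O(\eps^{7/6})$. Taylor's formula gives $y_s-c=H_k^0(x_0)+O(\eps^{7/6})$, and (iii) follows.

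Finally, let $\delta'=\sum_{j>k}\|H_j-H_j'\|$. Replacing $H$ by $H'$ changes $c$, $\Lambda$ and $\Delta$ by $O(\delta')$, and changes $N$ by $O(\delta'/\eps^{7/6})$. Along the solution $\Delta=O(\eps^{4/3})$, so $\psi(\tau,X_\tau,q_\tau)$ changes by $O(\delta')$. The stability estimate of Step 2 gives (iv).
\end{proof}

\subsection{A consistent sequence}
Set $(\mathcal TH)_k=0$ outside $B_{k+1}$.

\begin{cor}\label{cor:fixed}
There is $H\in\mathcal H$ with $\mathcal TH=H$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:period}(iii), $\mathcal T$ maps $\mathcal H$ to itself. The metric $\sup_ke^{k^7}\|H_k-H_k'\|$ is finite on $\mathcal H$ and makes it complete. For large $k$ we have $e^{k^7+Ck^5}\sum_{j>k}e^{-j^7}\le\frac12$. So $\mathcal T$ is a contraction, by Proposition \ref{prop:period}(iv).
\end{proof}

\section{Nodal sets and full rank}\label{sec:nondeg}

The first lemma was used in Lemma \ref{lem:dates}. A statement of this kind is indicated in \cite[Remark 7.4]{ESX}. We derive it from the following consequence of the strong uniqueness and backward uniqueness lemmas of \cite[\S7]{ESX}, which build on \cite{EF}.

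\begin{quote}
Let $A$ be uniformly elliptic and Lipschitz in $(t,x)$. Suppose that $f\in W^{1,2}_2((t_0,t_1)\times\R^d)$ satisfies
\[
|\partial_tf+\tfrac12\nabla\cdot(A\nabla f)|\le C(|f|+|\nabla f|).
\]
Put $Q_r=[t_0,t_0+r^2]\times B_r(x_0)$. If $r^{-n}\sup_{Q_r}|f|$ stays bounded as $r\downarrow0$ for every $n$, then $f\equiv0$.
\end{quote}

\begin{lem}\label{lem:nodal}
Let $\varphi$ be a bounded Borel function which does not vanish a.e., and let $f(t,x)=\E_{t,x}\varphi(X_1)$. For every $t_0<1$, the set $\{x:f(t_0,x)=0\}$ has measure zero.
\end{lem}

\begin{proof}
Suppose that the set has a density point $x_0$, and put $M(r)=\sup_{Q_r}|f|$ for $r\le r_0$, where $r_0^2<1-t_0$. We claim that $M(r)/r^n$ is bounded for every $n$.

If not, there are $n$ and $\varrho_j\downarrow0$ such that $0<M(\varrho_j)/\varrho_j^n$ and $M(r)/r^n\le M(\varrho_j)/\varrho_j^n$ for $r\in[\varrho_j,r_0]$. Consider
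\[
f_j(t,x)=f(t_0+\varrho_j^2t,\,x_0+\varrho_jx)/M(\varrho_j).
\]
These functions have supremum $1$ in absolute value on $[0,1]\times B_1$. They are bounded by $R^n$ on $[0,R^2]\times B_R$ for $1\le R\le r_0/\varrho_j$. Interior estimates hold up to $t=0$, because the equation is backward. So a subsequence converges locally uniformly on $[0,\infty)\times\R^d$ to a nonzero solution $f_\infty$ of
\[
\partial_tf_\infty+\tfrac12\operatorname{tr}\big(\sigma\sigma^\top(t_0,x_0)\nabla^2f_\infty\big)=0
\]
with polynomial growth. Such a solution is a polynomial. Since $x_0$ is a density point, $f_\infty(0,\cdot)=0$. By the equation, all its time derivatives vanish at $t=0$ too. Thus $f_\infty=0$, and this contradiction proves the claim.

By (L2), the quoted result applies to $e^{-\sqrt{1+|x|^2}}f$ on $(t_0,t_1)$ for every $t_1<1$. Hence $f=0$ on $[t_0,1)\times\R^d$. By martingale convergence and (L1), $\varphi=0$ a.e., contrary to the hypothesis.
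\end{proof}

The second lemma makes the market complete between incomplete periods. It is the only place where $m\ge d$ is used. The perturbation must be conditionally centred, so that it does not disturb the past.

\begin{lem}\label{lem:rank}
Let $r<s$, let $\tau\le r$ be a stopping time, and let $B\subset\R^d$ be nonempty and open. Let $(u,v)$ be a bounded $\R^{1+m}$-valued martingale on $[0,s]$, with $u$ bounded below by a positive constant. For every $\delta'>0$ there is an $\F_s$-measurable $\R^m$-valued $\eta$ with
\[
|\eta|\le\delta',\qquad\eta=0\text{ on }\{X_s\notin B\},\qquad\E[\eta\mid\F_\tau\vee\sigma(X_s)]=0,
\]
such that the volatility of $(v_t+\E_t\eta)/u_t$ has rank $d$ a.e.\ on $(\tau,s)$.
\end{lem}

\begin{proof}
Put $\mathcal A=\F_\tau\vee\sigma(X_s)$. Let $\mathcal E$ be the space of bounded scalar $\F_s$-measurable $\eta$ which vanish on $\{X_s\notin B\}$ and have $\E[\eta|\mathcal A]=0$. Define $\Q$ by $d\Q/d\PP=u_s/\E u_s$, and let $W^\Q$ be the associated Brownian motion. For $\eta\in\mathcal E$, the process $\E_t\eta/u_t$ is a $\Q$-martingale. Its volatility $Z^\eta$ depends linearly and $L^2$-continuously on $\eta$. Choose an $L^2$-dense sequence $(\eta_j)$ in $\mathcal E$.

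We first show that the vectors $Z_t^{\eta_j}$ span $\R^d$ a.e.\ on $(\tau,s)$. Let $r\le r'<s$. Let $\pi$ be bounded, predictable, zero outside $(\tau,r']$, and orthogonal to all $Z^{\eta_j}$. Put $M=\int_0^s\pi\,dW^\Q$. For every $\eta\in\mathcal E$,
\[
\E[M\eta]=\E[u_s]\;\E^\Q[M\eta/u_s]=0 .
\]
Take $\eta=1_B(X_s)(\chi-\E[\chi|\mathcal A])$ with $\chi$ bounded and $\F_s$-measurable. This shows that $M=\E[M|\mathcal A]$ on $\{X_s\in B\}$. Write $\E[M|\mathcal A]=\Psi(\omega,X_s)$, where $\Psi$ is $\F_\tau\otimes\mathcal B(\R^d)$-measurable.

The variable $M$ is $\F_{r'}$-measurable, and given $\F_{r'}$ the law of $X_s$ has a positive density. So for a.e.\ $\omega$ we have $M(\omega)=\Psi(\omega,x)$ for a.e.\ $x\in B$. Therefore $M$ is $\F_\tau$-measurable, and $M=\E^\Q[M|\F_\tau]=0$. Thus $\pi=0$. Apply this to the rows of the projection onto the orthogonal complement of the span, and let $r'\uparrow s$. The claim follows.

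Choose $\lambda_j>0$ with $\sum_j\lambda_j(\|\eta_j\|+\|Z^{\eta_j}\|_{L^2})\le\delta'$. On an auxiliary probability space, let $\vartheta_j$ be independent and uniform on the unit ball of $\R^m$. Put $\eta=\sum_j\lambda_j\vartheta_j\eta_j$. The volatility in the statement equals
\[
\zeta^0+\textstyle\sum_j\lambda_j\vartheta_jZ^{\eta_j},
\]
where $\zeta^0$ is the volatility of $v/u$, and the series converges absolutely a.e. For a.e.\ $(t,\omega)$, choose $d$ indices whose vectors $Z^{\eta_j}_t(\omega)$ form a basis, and condition on the other $\vartheta_j$. The matrix then has an absolutely continuous law on $\R^{m\times d}$. As $m\ge d$, it has rank $d$ almost surely. By Fubini's theorem, almost every realization of $(\vartheta_j)$ gives a suitable $\eta$.
\end{proof}

\section{Additional proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:bsde}}
Fix $H$ as in Corollary \ref{cor:fixed}, and any $w_{k_0}\in\R^{1+m}$ with $|w_{k_0}|\le1$. Put $\tau_{k_0}=0$. We construct $y$ forward in time, together with stopping times $\tau_k\le r_k$ and $\F_{\tau_k}$-measurable vectors $w_k$ such that $|w_k|\le1$ and
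\begin{equation}\label{ind}
y_{\tau_k}=c_k(\tau_k,X_{\tau_k})+\Lambda_k(\tau_k,X_{\tau_k})\,w_k .
\end{equation}
For $k=k_0$ this defines $y_0$. Suppose that the construction has reached $\tau_k$.

\emph{The randomization.} Let $r'=(r_k+s_k)/2$. By (L1), the conditional distribution function of $X^1_{r'}$ given $\F_{r_k}\vee\sigma(X_{s_k})$ is continuous. Evaluating it at $X^1_{r'}$ gives an $\F_{s_k}$-measurable variable $\chi_k$, which is uniform on $[0,1]$ and independent of $\F_{r_k}\vee\sigma(X_{s_k})$. Put
\begin{gather*}
A_k=\big\{X_{s_k}\in B_{k+1},\ \chi_k<\tfrac12+\phi_k(X_{s_k})\cdot w_k\big\},\\
y^0=c_{k+1}(s_k,X_{s_k})+1_{A_k}H_k(X_{s_k}).
\end{gather*}
By \eqref{family}, \eqref{ind} and the strong Markov property, $\E[y^0|\F_{\tau_k}]=y_{\tau_k}$.

\emph{The complete period.} Apply Lemma \ref{lem:rank} with $(\tau,r,s)=(\tau_k,r_k,s_k)$, the martingale $\E_t\hat y^0$, and $B=\{k+1<|x|<k+2\}$. With the resulting $\eta$, put
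\[
w'=\hat\Lambda_{k+1}(s_k,X_{s_k})^{-1}J\eta\ \text{ on }\{X_{s_k}\in B\},\qquad w'=0\ \text{ elsewhere}.
\]
By Lemma \ref{lem:family}, we can take $\delta'$ so small that $|w'|\le1$. Define
\[
y_t=\E_t\big[y^0+\Lambda_{k+1}(s_k,X_{s_k})\,w'\big],\qquad\tau_k\le t\le s_k .
\]
The added term is $\eta$ multiplied by a bounded matrix function of $X_{s_k}$. It therefore has zero mean given $\F_{\tau_k}$, and the definition agrees with \eqref{ind}. Its first $1+m$ components are $(0,\eta)$, so $\rank\zeta=d$ a.e.\ on $(\tau_k,s_k)$. Moreover $y_t-y_*(t,X_t)=O(\eps_k)$, so $u$ stays bounded below. By Lemma \ref{lem:coord}, $(S,R)=\Phi^{-1}(y)$ has the dynamics \eqref{sys} on $[\tau_k,s_k]$.

\emph{The incomplete period.} Outside $A_k$, put $\tau_{k+1}=s_k$ and $w_{k+1}=w'$. Then \eqref{ind} holds for $k+1$. On $A_k$ we have $w'=0$. Since $H=\mathcal TH$,
\[
y_{s_k}=c_{k+1}(s_k,X_{s_k})+(\mathcal TH)_k(X_{s_k}).
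\]
This is the initial value of the process in Proposition \ref{prop:period} for $x_0=X_{s_k}$. Continue with that process, driven by the increments of $W$ after $s_k$. Let $\tau_{k+1}$ be its exit time, and let $w_{k+1}$ be the vector in part (ii) of the proposition. Again \eqref{ind} holds for $k+1$, and $\tau_{k+1}\le s_k+\eps_k\le r_{k+1}$.

\emph{The limit.} We have $\tau_k\uparrow T$, and $y_t-y_*(t,X_t)=O(\eps_k)$ on $[\tau_k,\tau_{k+1}]$. Put $y_t=y_*(t,X_t)$ on $[T,1]$. The process $y_*(t,X_t)$ is a continuous martingale on $[0,1]$. So $y$ is continuous on $[0,1]$, with $y_1=\Phi(\xi,E)$, and takes values in a compact subset of $\{u>0\}$.

The process $G$ of Lemma \ref{lem:coord} vanishes a.e.\ outside the incomplete periods, and it is $O(1)$ during the $k$-th of them. Hence $\int_0^1|G|\,dt\le\sum_ke^{Ck^5}\eps_k<\infty$. It follows that $y+\int_0^\cdot G\,dt$ is a bounded continuous martingale on $[0,1]$, and in particular it is in BMO. The volatility of $(S,R)$ is at most a constant times that of $y$. Thus $(S,R)$ is a bounded solution of \eqref{sys}.

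For large $k_0$, the estimate \eqref{close} holds and $\bigcup_k[s_k,s_k+\eps_k]$ has measure at most $\delta$. Finally, $\hat\Lambda_{k_0}(0,X_0)$ is invertible. As $w_{k_0}$ ranges over the open unit ball, $\hat y_0$ therefore ranges over an open set, and so does $S_0=v_0/u_0$. \qed

\subsection{Proof of Proposition \ref{prop:ver}}
Write $\Pi=\Pi(\zeta)$. Since $\bar b=0$, we have $\bar\theta=0$. Also $\theta^i\zeta=-b^i\Pi$, so $\theta^i$ is $S$-integrable and $\theta^idS=-b^i\Pi(a^\top dt+dW)$. Put $\nu^i=a+b^i(\Id-\Pi)$. A direct computation gives
\[
dR^i+\theta^idS=\tfrac12|\nu^i|^2dt+\nu^i\,dW .
\]
So $\exp(R^i_0-R^i-\int\theta^idS)$ is the stochastic exponential of the BMO martingale $-\int\nu^idW$. It is a true martingale \cite[Theorem 2.3]{Kazamaki}. This identifies $R^i$ as the certainty equivalent and shows that the exponential is the density process of $\Q^i$.

Under $\Q^i$, $W^i=W+\int(\nu^i)^\top dt$ is a Brownian motion. Since $\nu^i\Pi=a\Pi$, we have $dS=\zeta\,dW^i$ and $\theta^idS=-b^i\Pi\,dW^i$. Both processes are BMO martingales under $\Q^i$ \cite[Theorem 3.6]{Kazamaki}. \qed

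\subsection{Proof of Theorem \ref{thm:main}}
If $T=0$, then $(S_*,R_*)(t,X_t)$ is a bounded solution of \eqref{sys}. It gives an equilibrium with $\nu^i=a$ for all $i$, which proves (a). If $T>0$, the equilibria in (b) are provided by Theorem \ref{thm:bsde} and Proposition \ref{prop:ver}.

Consider now any equilibrium in which all $\Q^i$ equal one measure $\Q$. The variables $\int_0^1\theta^idS+E^i$ differ by constants, and their weighted average is $\bar E$. So $d\Q/d\PP$ is proportional to $e^{-\bar E}$, and $S_t=S_*(t,X_t)$. Taking conditional expectations under $\Q$, we find that
\[
\int_0^t\theta^idS+(R_*^i-\bar R_*)(t,X_t)
\]
is constant. Hence $b_*^i=-\theta^i\zeta_*$ along $X$. By (L1), $\bar V_*=0$ a.e., which means that $T=0$.

Finally, suppose that $\rank\zeta=d$ a.e.\ in some equilibrium. Then the drift of $S$ determines the Girsanov kernel of each $\Q^i$. So these measures coincide, and again $T=0$. \qed

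\subsection{Proof of Corollary \ref{cor:two}}
The hypotheses imply Assumption \ref{ass}(i) and (ii). Consider the dimension of the span of the dividends modulo constants. If it is at least $d$, use Remark \ref{rem:red}. If it is zero, constant prices and no trade form an equilibrium. In the remaining case it equals one, and there is a single non-redundant stock with a nonconstant dividend. Then \cite[Theorem 3.4]{ESX} applies, after the shift of supply described in \S\ref{sec:model}. \qed

\section{Future research}\label{sec:future}

The first question is whether an equilibrium exists for all data when $1<m<d$. Our argument uses the fact that, for $m\ge d$, all volatilities of maximal rank have the same row space. For $m<d$, an arbitrarily small perturbation of a degenerate volatility can change the generator by a fixed amount, and the complete periods have no linear counterpart.

The second question concerns other preferences and intermediate consumption. For general utilities, the distribution of wealth moves during an incomplete period and affects prices, so the error estimate of Proposition \ref{prop:period} does not carry over.

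Finally, the equilibria in Theorem \ref{thm:main}(b) are constructed with path dependence, and their prices are indeterminate. It would be interesting to know when a Markovian equilibrium exists as well, and whether small trading frictions select among them.

\end{document}
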